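\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\cCexp}{\mathscr C^{\mathrm{exp}}}
\newcommand{\COM}{\mathcal C_{\mathcal O,M}}
\newcommand{\LPas}{\mathcal L_{\mathrm{DP}}}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\ac}{\overline{\mathrm{ac}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
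\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Transfer of integrability by averaging]
{Transfer principles for oscillatory functions:
a proof by averaging over the character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Cluckers, Gordon and Halupczok, the integrability of a
motivic exponential function over a local field of large residue
characteristic is decided by the residue field. We give a short proof of
this theorem, in families and with its variants for local integrability,
boundedness and local boundedness. We treat the additive character as a
random variable, and show that the function is integrable for every
character exactly when its quadratic mean over the characters is
integrable. The integral of this mean is transferred by counting balls.
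The only non-elementary input is the quantifier elimination of Pas. The
same argument transfers $L^s$-integrability for all real $s>0$ at once.
\end{abstract}

\maketitle

\section{Introduction}

For large $p$, a given first order sentence does not distinguish $\QQ_p$
from $\FF_p(\!(t)\!)$. The integrability of an oscillatory function is
out of reach of this Ax--Kochen principle for two reasons: convergence is
not expressed by a formula, and the additive characters of the two fields
have little in common, not even their sets of values. Cluckers, Gordon and
Halupczok \cite{CGH} proved that integrability nevertheless passes from
one field to the other, for all the motivic exponential functions of
Cluckers and Loeser \cite{CLexp}. They applied this in \cite{CGH2} to the
local integrability of Harish-Chandra characters in large positive
characteristic. The purpose of this paper is to give a short proof of
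their theorem.

Here is its simplest case. Let $f_i$ and $h_i$ be finitely many functions
from a subset $U$ of affine $m$-space to the valued field, all definable
in the language of valued fields. A non-archimedean local field $K$ and an
additive character $\psi$ of $K$ give a function
$$
F_{K,\psi}\colon U_K\to\CC,\qquad
y\mapsto\sum_i |f_{i,K}(y)|_K\,\psi(h_{i,K}(y)).
$$
\begin{quote}
\textbf{Transfer of integrability (basic form).}
Let $K$ and $K'$ have isomorphic residue fields of sufficiently large
characteristic. If $F_{K,\psi}$ is integrable on $U_K$ for the Haar
measure of $K^m$ for every nontrivial $\psi$, then the same holds over
$K'$.
\end{quote}
The full statements, \cite[Theorems 4.4.1 and 4.4.2]{CGH}, allow
parameters and also cover local integrability and (local) boundedness.
They are proved below as Theorems \ref{thm:int} and \ref{thm:bdd}.

The proof in \cite{CGH} shows that loci of integrability are zero loci of
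motivic exponential functions, and then applies the transfer principle for
equalities of \cite{CLexp}. Its core,
\cite[Propositions 3.2.5 and 4.5.8]{CGH}, bounds the cancellation in an
oscillating sum when $\psi$ is fixed and the point $y$ moves. This takes a
double induction, based on cell decomposition and the Jacobian property.
Rectilinearization of Presburger sets and motivic integration are needed
as well. The approach through loci is developed further in \cite{CH} and
\cite{CGH4}, and it is the one presented in the recent survey
\cite[Section 4]{Csurvey}.

We fix $y$ and let $\psi$ move. The characters in question form a
probability space, on which cancellation is governed by the orthogonality
relations. For an oscillatory function $\phi_\psi(y)$, consider the
quadratic mean
$$
G(y)=\Big(\int|\phi_\psi(y)|^2\,d\psi\Big)^{1/2}.
$$
The proof has two steps. First, $\phi_\psi$ is integrable for every $\psi$
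if and only if $G$ is integrable. This takes place in a single field and
involves no definability. Second, $G$ factors through a definable map to
the residue field and the value group. Nonnegative functions with such a
factorization are stable under integration, with $+\infty$ allowed as a
value, and their sets of values depend only on the residue field. Since
the integrals take the same values over both fields, we never have to
decide when they converge. None of the tools listed in the previous
paragraph is invoked. We only use the elimination of valued field
quantifiers of Pas \cite{Pas}, which is also an ingredient of \cite{CGH}.

The closest earlier work is \cite[Section 4]{CGH3}, which refines the way
the character is varied in \cite[Section 9.2]{CLexp}. A constant multiple
of $G^2$ is constructed there, by cell decomposition. It is shown to
dominate $|\phi_\psi(y)|^2$, and to be comparable to it for \emph{some}
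character depending on $y$. This serves to transfer a prescribed bound
that is uniform in $\psi$. Our additional observation is that the
comparison holds for a \emph{fixed proportion} of the characters, and that
this suffices for integrability, although no uniformity in $\psi$ is
assumed. The arguments for this are classical in Fourier analysis: they
are those of the Paley--Zygmund inequality and of the Denjoy--Luzin
theorem, see \cite[Chapters V and VI]{Zyg}. Factorization through the
residue field and the value group is used for transfer in
\cite[Appendix B]{ST} and in \cite{CGH3}. What we need about volumes could
be extracted from \cite{CLoes} and \cite{CLexp}. We prove it directly,
from the familiar fact, also behind cell decomposition \cite{Denef},
\cite{Pas}, that the order and angular component of a polynomial are
constant on balls away from its roots.

The method gives transfer of $L^s$-integrability for every real $s>0$,
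with a bound on the residue characteristic that is independent of $s$. The
case $s=2$ is in \cite{CGH4}; we know of no reference for general $s$. We
do not reprove the results of \cite{CGH} on integration, loci and
interpolation for an individual character, which our proof does not need.

We carry out the first step, over a fixed field, in Section
\ref{sec:fixed}, and prepare the second, uniformly in the field, in
Section \ref{sec:unif}. The transfer principles are stated and proved in
Section \ref{sec:transfer}.

\subsection{Conventions}

Local fields are non-archimedean, of any characteristic. For a local field
$K$ we write $\cO_K$ for the valuation ring, $\cM_K$ for its maximal
ideal, and $k_K$ for the residue field, of cardinality $q_K$. The Haar
measure $|dy|$ on $K^m$ gives volume $1$ to $\cO_K^m$. Characters are
continuous and unitary. For a finite field $k$ of characteristic $p$ and
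$u\in k$, put $e(u)=\exp(2\pi i\Tr_{k/\FF_p}(u)/p)$.

The fiber of $A\subset X\times Y$ over $x\in X$ is denoted by $A_x$, and
the characteristic function of $A$ by $\one_A$. A function is called
nonnegative if it has values in $[0,+\infty]$. We set $0\cdot\infty=0$ and
$\sup\emptyset=0$. Bounded means bounded everywhere, and not just outside
a null set.

\section{Integrability over a fixed local field}\label{sec:fixed}

Throughout this section $K$ is an arbitrary local field.

\subsection{The quadratic mean}

Let $\cD_K$ be the set of additive characters $\psi$ of $K$ such that
$\psi(v)=e(\bar v)$ for $v\in\cO_K$, where $\bar v$ is the residue of $v$.
It is a coset of the dual of the countable discrete group $K/\cO_K$.
Hence it is a compact metrizable space with a probability measure $\PP$,
also written $d\psi$, that is invariant under this dual group. The map
$(\psi,v)\mapsto\psi(v)$ is continuous, and
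\begin{equation}\label{eq:eps}
\varepsilon_K(v):=\int_{\cD_K}\psi(v)\,d\psi=
\begin{cases}
e(\bar v)&\text{if }v\in\cO_K,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, for $v\notin\cO_K$ some character $\chi$ of $K/\cO_K$ has
$\chi(v)\ne1$, and $\varepsilon_K(v)=\chi(v)\varepsilon_K(v)$ by
invariance.

Let $N\geq1$, and let $c_j\colon K^m\to\CC$ and $h_j\colon K^m\to K$ be
Borel functions for $j=1,\dots,N$. Put
\begin{equation}\label{eq:phi}
\phi_\psi(y)=\sum_{j=1}^N c_j(y)\,\psi(h_j(y)),\qquad
G(y)=\Big(\int_{\cD_K}|\phi_\psi(y)|^2\,d\psi\Big)^{1/2}.
\end{equation}
These are Borel functions of $(\psi,y)$ and of $y$, respectively.

\begin{thm}[Averaging]\label{thm:av}
Let $s>0$ be a real number.
\begin{enumerate}
\item The function $|\phi_\psi|^s$ is integrable on $K^m$ for every
$\psi\in\cD_K$ if and only if $G^s$ is integrable on $K^m$.
\item The function $\phi_\psi$ is bounded on $K^m$ for every
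$\psi\in\cD_K$ if and only if $G$ is bounded on $K^m$.
\end{enumerate}
\end{thm}

\subsection{The proofs over a fixed field}

We start with a pointwise estimate.

\begin{lem}\label{lem:PZ}
Let $y\in K^m$. Then $|\phi_\psi(y)|\leq\sqrt N\,G(y)$ for all
$\psi\in\cD_K$, and the set
$$
T_y=\{\psi\in\cD_K\mid |\phi_\psi(y)|\geq G(y)/\sqrt2\}
$$
satisfies $\PP(T_y)\geq 1/(2N)$.
\end{lem}

\begin{proof}
If $v-v'\in\cO_K$, then $\psi(v)=e(\overline{v-v'})\,\psi(v')$ for all
$\psi\in\cD_K$. So, collecting terms, we can write
$$
\phi_\psi(y)=\sum_{l=1}^{N'}b_l\,\psi(v_l),
$$
where $N'\leq N$, the $b_l\in\CC$ and $v_l\in K$ do not depend on $\psi$,
and the $v_l$ are pairwise distinct modulo $\cO_K$. By \eqref{eq:eps} the
functions $\psi\mapsto\psi(v_l)$ are orthonormal. Thus
$G(y)^2=\sum_l|b_l|^2$, and the first claim is the Cauchy--Schwarz
inequality. Integrating $|\phi_\psi(y)|^2$ separately over $T_y$ and over
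its complement, we obtain
$$
G(y)^2\leq N\,G(y)^2\,\PP(T_y)+\tfrac12\,G(y)^2 .
$$
This gives the second claim if $G(y)\neq0$. If $G(y)=0$, then
$T_y=\cD_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:av}]
Both ``if'' parts follow from $|\phi_\psi|\leq\sqrt N\,G$. For the
converses, put
$$
I(\psi)=\int_{K^m}|\phi_\psi(y)|^s\,|dy|\ \text{ in case (1)},\qquad
I(\psi)=\sup_{y\in K^m}|\phi_\psi(y)|\ \text{ in case (2)}.
$$
The function $I$ is Borel: in case (1) by Tonelli's theorem, and in case
(2) because a supremum of continuous functions is lower semicontinuous. By
assumption $I$ is finite everywhere. Hence there is a real number
$\lambda\geq 0$ such that $E=\{\psi\mid I(\psi)\leq\lambda\}$ has
$\PP(E)\geq1-1/(4N)$. By Lemma \ref{lem:PZ},
$$
\PP(E\cap T_y)\geq\frac1{4N}\qquad\text{for every }y\in K^m .
$$
In case (2), any $\psi\in E\cap T_y$ shows that $G(y)\leq\sqrt2\,\lambda$.
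In case (1), Tonelli's theorem gives
\[
\frac1{4N}\int_{K^m}\Big(\frac{G(y)}{\sqrt2}\Big)^{s}|dy|
\leq\int_{K^m}\int_E|\phi_\psi(y)|^s\,d\psi\,|dy|
=\int_E I(\psi)\,d\psi\leq\lambda .\qedhere
\]
\end{proof}

\section{Uniformity in the local field}\label{sec:unif}

We now let the field vary, and study a class of functions that is large
enough to be stable under absolute values, real powers, suprema and
integration. Characters of $K$ play no role in this section.

\subsection{Notation}

Fix the ring of integers $\cO$ of a number field. As in \cite{CGH}, $\COM$
is the collection of local fields $K$ of residue characteristic greater
than $M$, each equipped with a ring homomorphism $\cO\to K$ and a
uniformizer $\varpi_K$. The homomorphism has values in $\cO_K$, so that
$k_K$ is an $\cO$-algebra. Isomorphisms of residue fields are understood
to respect this structure, see Remark \ref{rem:O}. We fix a representative
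$k$ of each isomorphism class and identify every $k_K$ with its
representative. The character $e$ is not affected by this identification.

The Denef--Pas language $\LPas$ has a valued field sort $\VF$ with the
ring language and constants from $\cO[[t]]$, a residue field sort $\RF$
with the ring language, a value group sort $\ZZ$ with the Presburger
language, and symbols $\ord$ and $\ac$. In $K$, the constant $t$ stands
for $\varpi_K$, and $\ac(v)$ is the residue of $v\varpi_K^{-\ord v}$, with
$\ac(0)=0$. Define $\rho\colon K\to k_K\times\ZZ$ by
$$
\rho(v)=(\ac(v),\ord v)\ \text{ for }v\neq0,\qquad \rho(0)=(0,0).
$$

A \emph{definable set} $X$ is the family of sets $X_K$ given by a fixed
$\LPas$-formula. A \emph{definable function} is a family of functions
whose graphs form a definable set. All statements about such families are
made for $K\in\COM$ with $M$ large enough; in a proof, $M$ may be
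increased finitely many times. When we say that an object attached to $K$
is \emph{determined by} certain data, we mean that equal data give equal
objects, also when they come from different fields in $\COM$.

A definable set of the form $S=\RF^a\times\ZZ^b$ is called
\emph{auxiliary}. The set $S_K$ is then countable and depends only on
$k=k_K$, and we denote it by $S_k$.

\subsection{Transferable functions}

\begin{defn}\label{def:tr}
A \emph{code} on a definable set $X$ is a definable function
$\nu\colon X\to S$ with $S$ auxiliary. A family $F$ of functions $F_K$ on
$X_K$, with values in $\CC$ or in $[0,+\infty]$, is \emph{transferable} if
there is a code $\nu$ such that $F_K(x)$ is determined by $k_K$ and
$\nu_K(x)$. Equivalently, there are $M$ and functions $\Phi_k$ on $S_k$,
with the same target as $F$, such that
$$
F_K=\Phi_{k_K}\circ\nu_K\qquad\text{for all }K\in\COM .
$$
\end{defn}

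No condition at all is imposed on the functions $\Phi_k$.

\begin{remark}\label{rem:ops}
The following are transferable by definition: the constant $q_K$,
definable functions to $\ZZ$, characteristic functions of definable sets,
and $e\circ\xi$ for definable $\xi\colon X\to\RF$. If $F$ is transferable
and $g$ is definable, then $F\circ g$ is transferable. If
$F_1,\dots,F_n$ are transferable on $X$, then so is
$\Theta(F_1,\dots,F_n)$ for \emph{any} function $\Theta$; as a code one
takes the tuple of the codes of the $F_i$. We use these facts freely.
\end{remark}

\begin{prop}[Values]\label{prop:val}
If $F$ is transferable on $X$, then the set of values $F_K(X_K)$ is
determined by $k_K$.
\end{prop}

\begin{prop}[Sums and suprema]\label{prop:sum}
Let $F$ be transferable on $X\times Y$, for definable sets $X$ and $Y$.
\begin{enumerate}
\item If $Y=\RF^a$, or if $Y$ is auxiliary and $F$ is nonnegative, then
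$x\mapsto\sum_{y\in Y_K}F_K(x,y)$ is transferable on $X$.
\item If $F$ is nonnegative, then $x\mapsto\sup_{y\in Y_K}F_K(x,y)$ is
transferable on $X$.
\end{enumerate}
\end{prop}

\begin{thm}[Integration]\label{thm:integ}
Let $F$ be nonnegative and transferable on $X\times\VF^m$. Then each
$F_K(x,\cdot)$ is Borel, and
$$
x\mapsto\int_{K^m}F_K(x,y)\,|dy|\ \in[0,+\infty]
$$
is transferable on $X$.
\end{thm}

\begin{remark}\label{rem:unif}
In the proofs of these three results, the new codes and the new bounds $M$
are constructed from the code and the bound for $F$ alone. They do not
depend on the functions $\Phi_k$.
\end{remark}

\subsection{Preliminaries for the uniform proofs}

The following theorem is the only result on definable sets that we take
from the literature.

\begin{thm}[Quantifier elimination {\cite[Theorem 4.1]{Pas}}]\label{thm:Pas}
In the theory of henselian valued fields of residue characteristic zero
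with an angular component map, every formula of the Denef--Pas language is
equivalent to a formula without quantifiers over the valued field.
\end{thm}

\begin{cor}\label{cor:Pas}
Let $\varphi(z,r)$ be an $\LPas$-formula, where $z$ is the tuple of free
valued field variables and $r$ is the tuple of the other free variables.
There are $P_1,\dots,P_\ell\in\cO[[t]][z]$ such that the truth of
$\varphi(z,r)$ in $K$ is determined by $k_K$, $r$ and
$\rho(P_1(z)),\dots,\rho(P_\ell(z))$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:Pas}, treating the finitely many constants from
$\cO[[t]]$ in $\varphi$ as free variables. By the compactness theorem, the
equivalence also holds in all henselian fields of large enough residue
characteristic. In the new formula, the valued field enters only through
finitely many expressions $P(z)=0$, $\ac(P(z))$ and $\ord P(z)$, each of
which can be read off from $\rho(P(z))$. The rest of the formula is
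evaluated in $k_K$ and $\ZZ$.
\end{proof}

\begin{remark}\label{rem:Borel}
The map $\rho$ has countable image and Borel fibers. So, for definable
$A\subset X\times\VF^m$, all the sets $A_{K,x}\subset K^m$ are Borel, by
Corollary \ref{cor:Pas}. Applied to the fibers of a code, this shows that
transferable functions on $X\times\VF^m$ are Borel in $y\in K^m$. Applied
to the preimages of balls, it shows the same for definable functions
$X\times\VF^m\to\VF$.
\end{remark}

\begin{lem}\label{lem:fib}
Let $A\subset X\times S$ be definable, with $S$ auxiliary. There is a code
$\mu$ on $X$ such that the set $A_{K,x}$ is determined by $k_K$ and
$\mu_K(x)$. If $X$ is a point, that is, if $A\subset S$, then $A_K$ is
determined by $k_K$.
\end{lem}

\begin{proof}
Write $x=(z,r)$, with $z$ the valued field coordinates. Apply Corollary
\ref{cor:Pas} to the formula defining $A$, and take
$\mu(x)=(r,\rho(P_1(z)),\dots,\rho(P_\ell(z)))$.

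If $X$ is a point, the $P_j$ are elements of $\cO[[t]]$, and it remains to
see that $\rho(P_j)$ is determined by $k_K$. This is clear if $P_j=0$.
Otherwise, let $ct^n$ be the lowest term of $P_j$. When the residue
characteristic does not divide the norm of $c$, the image $\bar c$ of $c$
in $k_K$ is nonzero, and then $\rho(P_j)=(\bar c,n)$.
\end{proof}

\subsection{Proofs of the uniform results}

In the proofs of Propositions \ref{prop:val} and \ref{prop:sum} and of
Theorem \ref{thm:integ}, we write $F_K=\Phi_k\circ\nu_K$ as in Definition
\ref{def:tr}, where $k=k_K$ and $\nu$ has values in $S$.

\begin{proof}[Proof of Propositions \ref{prop:val} and \ref{prop:sum}]
For Proposition \ref{prop:val}, the image of $\nu$ is a definable subset
of $S$. By Lemma \ref{lem:fib} it is determined by $k$, and hence so is
$F_K(X_K)=\Phi_k(\nu_K(X_K))$.

For Proposition \ref{prop:sum}(1), apply Lemma \ref{lem:fib} to the graph
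of $\nu$, viewed as a subset of $X\times(Y\times S)$. Then $k$ and
$\mu_K(x)$ determine the function $\nu_K(x,\cdot)$, hence the function
$F_K(x,\cdot)$, hence its sum.

For Proposition \ref{prop:sum}(2), apply Lemma \ref{lem:fib} to
$A=\{(x,r)\in X\times S\mid\exists y\in Y\ \nu(x,y)=r\}$. The supremum in
question is that of $\Phi_k$ on $A_{K,x}$.
\end{proof}

The essential case of Theorem \ref{thm:integ} is that of a set in one
variable.

\begin{lem}\label{lem:vol}
For definable $A\subset X\times\VF$, the function
$x\mapsto\Vol(A_{K,x})$ is transferable on $X$.
\end{lem}

\begin{proof}
We drop the index $K$ from definable sets and transferable functions. For
$a\in K$ and $n\in\ZZ$, call $B(a,n)=a+\varpi_K^n\cO_K$ a ball of level
$n$. Its \emph{children} are the $q_K$ balls of level $n+1$ inside it.
They are indexed, definably in $a$ and $n$, by the elements $u$ of $k_K$:
$$
B_0(a,n)=B(a,n+1),\qquad
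B_u(a,n)=\{y\mid\rho(y-a)=(u,n)\}\ \text{ for }u\neq0 .
$$
Given $x$, call a ball \emph{mixed} if it meets both $A_x$ and
$K\setminus A_x$.

We first show that there are few mixed balls. Let $P_j(z,y)$ be the
polynomials given by Corollary \ref{cor:Pas} for $A$, where $z$ is the
tuple of valued field coordinates of $x$. Let $D\geq1$ be an integer that
is at least the sum of the degrees in $y$ of the nonzero $P_j$. Fix $K$
and $x$. Let $R$ be the set of roots, in an algebraic closure of $K$, of
those $P_j(z,\cdot)\in K[y]$ that are not the zero polynomial. Then
$\#R\leq D$. Extend $\ord$ to the algebraic closure, with
$\ord 0=+\infty$. Suppose that $\ord(a-\zeta)<n$ for all $\zeta\in R$. For
$y\in B(a,n)$ and each nonzero $P=P_j(z,\cdot)$ we then have
$$
\frac{P(y)}{P(a)}=\prod_{\zeta}\Big(1+\frac{y-a}{a-\zeta}\Big)\in1+\cM_K,
$$
where the product runs over the roots of $P$ with multiplicities. So all
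the $\rho(P_j(z,\cdot))$ are constant on $B(a,n)$, and this ball is not
mixed. This has two consequences.
\begin{enumerate}
\item[(i)] Every point of $K\setminus R$ lies in a ball that is not mixed.
\item[(ii)] There are at most $D$ mixed balls of each level $n$. Indeed, a
mixed ball $B(a,n)$ has $\ord(a-\zeta)\geq n$ for some $\zeta\in R$, and
two balls of level $n$ with the same $\zeta$ coincide.
\end{enumerate}

Let $b(x,n)$ be the number of balls that are contained in $A_x$ and are
children of a mixed ball of level $n$. These are exactly the maximal balls
in $A_x$ of level $n+1$. If $A_x\neq K$, every ball in $A_x$ lies in a
maximal one. The maximal balls are disjoint, and by (i) they cover $A_x$
up to a finite set. Therefore
$$
\Vol(A_x)=
\begin{cases}
\sum_{n\in\ZZ}b(x,n)\,q_K^{-n-1}&\text{if }A_x\neq K,\\
+\infty&\text{if }A_x=K .
\end{cases}
$$
The condition $A_x=K$ is definable. By Proposition \ref{prop:sum}(1), it
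remains to show that $b$ is transferable on $X\times\ZZ$.

The contribution of the ball $B(a,n)$ to $b(x,n)$ is
$$
\gamma(x,a,n)=
\#\{u\in k_K\mid B(a,n)\text{ is mixed and }B_u(a,n)\subset A_x\}.
$$
The condition in braces is definable in $(x,a,n,u)$, so $\gamma$ is
transferable by Proposition \ref{prop:sum}(1). Let $\Delta$ be the
definable set of those $(a_1,\dots,a_D,n)$ for which the balls $B(a_i,n)$
are pairwise distinct. There are infinitely many balls of level $n$, so by
(ii) some such $D$-tuple of balls includes all the mixed ones. Hence
$$
b(x,n)=\sup_{(a_1,\dots,a_D)\in K^D}\ \one_\Delta(a_1,\dots,a_D,n)
\sum_{i=1}^D\gamma(x,a_i,n),
$$
and this is transferable by Proposition \ref{prop:sum}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integ}]
Measurability was noted in Remark \ref{rem:Borel}. By Tonelli's theorem
and induction, it is enough to treat $m=1$. Then
$$
\int_K F_K(x,y)\,|dy|
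=\sum_{r\in S_k}\Phi_k(r)\cdot\Vol\{y\in K\mid\nu_K(x,y)=r\}.
$$
As functions on $X\times S$, the first factor is transferable with code
$(x,r)\mapsto r$, and the second is transferable by Lemma \ref{lem:vol}.
Proposition \ref{prop:sum}(1) finishes the proof.
\end{proof}

\section{Transfer of integrability and of boundedness}\label{sec:transfer}

\subsection{Motivic exponential functions}

The transfer principles concern only the specializations of motivic
exponential functions to local fields, and we recall their form from
\cite{CLexp} and \cite[Section 4.2]{CGH}. As there, one fixes formulas for
all the definable data involved; another choice changes nothing for large
$M$. A definable subassignment thus gives a definable set, and the
subassignment $X[m,0,0]$ of \cite{CGH} gives $X\times\VF^m$.

Let $W$ be a definable set. A motivic exponential function
$f\in\cCexp(W)$ gives, for $K\in\COM$ and $\psi\in\cD_K$, a function
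$$
f_{K,\psi}(w)=\sum_{i=1}^{L}H_{i,K}(w)
\sum_{u\in Y_{i,K,w}}e(\xi_{i,K}(w,u))\,\psi(g_{i,K}(w,u))
$$
on $W_K$. Here $L\geq 1$, and the sets $Y_i\subset W\times\RF^{d_i}$ and
the functions $\xi_i\colon Y_i\to\RF$ and $g_i\colon Y_i\to\VF$ are
definable. Each $H_{i,K}(w)$ is a finite sum of terms
$$
a(q_K)\cdot q_K^{\beta_K(w)}\cdot\#Y'_{K,w}\cdot\prod_j\alpha_{j,K}(w),
$$
with $a\in\ZZ[\LL,\LL^{-1},(1-\LL^{-n})^{-1}:n\geq1]$, with $\beta$ and
the finitely many $\alpha_j$ definable functions from $W$ to $\ZZ$, and
with $Y'\subset W\times\RF^{d}$ definable.

By Remark \ref{rem:ops} and Proposition \ref{prop:sum}(1), the $H_i$ are
transferable. Extend $\xi_i$ and $g_i$ by zero to $W\times\RF^{d_i}$, and
put $c_i=H_i\cdot\one_{Y_i}\cdot(e\circ\xi_i)$. Then
\begin{equation}\label{eq:f}
f_{K,\psi}(w)=\sum_{i=1}^L\ \sum_{u\in k_K^{d_i}}
c_{i,K}(w,u)\,\psi(g_{i,K}(w,u)),
\end{equation}
where the $c_i$ are complex valued and transferable and the $g_i$ are
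definable. This is all that we use about $f$.

\subsection{The transfer principles}

Theorem \ref{thm:int} for $s=1$ and Theorem \ref{thm:bdd} are Theorems
4.4.1 and 4.4.2 of \cite{CGH}.

\begin{thm}[Transfer of integrability]\label{thm:int}
Let $X$ be a definable set, $m\geq0$, and $f\in\cCexp(X\times\VF^m)$.
There is $M$ such that, for every real $s>0$, each of the following
statements has the same truth value for any two fields $K\in\COM$ with
isomorphic residue fields.
\begin{enumerate}
\item The function $|f_{K,\psi}(x,\cdot)|^s$ is integrable on $K^m$ for
all $x\in X_K$ and $\psi\in\cD_K$.
\item The function $|f_{K,\psi}(x,\cdot)|^s$ is locally integrable on
$K^m$ for all $x\in X_K$ and $\psi\in\cD_K$.
\end{enumerate}
\end{thm}

\begin{thm}[Transfer of boundedness]\label{thm:bdd}
Let $X$, $m$ and $f$ be as above. There is $M$ such that each of the
following statements has the same truth value for any two fields
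$K\in\COM$ with isomorphic residue fields.
\begin{enumerate}
\item The function $f_{K,\psi}(x,\cdot)$ is bounded on $K^m$ for all
$x\in X_K$ and $\psi\in\cD_K$.
\item The function $f_{K,\psi}(x,\cdot)$ is locally bounded on $K^m$ for
all $x\in X_K$ and $\psi\in\cD_K$.
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:O}
The convention that residue fields are compared as $\cO$-algebras is
vacuous for $\cO=\ZZ$. For general $\cO$ it is implicit in \cite{CGH}, and
it cannot be dropped. For instance, if $p\equiv7\bmod8$, then $\sqrt2$
becomes a square under exactly one of the two embeddings of $\ZZ[\sqrt2]$
in $\QQ_p$. The characteristic function of
$\{y\in\VF\mid\sqrt2\text{ is a square}\}$ is then integrable for exactly
one of them.
\end{remark}

\subsection{Proofs of the transfer principles}

\begin{proof}[Proof of Theorems \ref{thm:int} and \ref{thm:bdd}]
Write $f$ as in \eqref{eq:f}, with $W=X\times\VF^m$ and $w=(x,y)$, and put
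$$
G_K(w)=\Big(\int_{\cD_K}|f_{K,\psi}(w)|^2\,d\psi\Big)^{1/2}.
$$
Expanding the square gives
$$
G_K(w)^2=\sum_{i,i'}\ \sum_{u,u'}
c_{i,K}(w,u)\,\overline{c_{i',K}(w,u')}\;
\varepsilon_K\big(g_{i,K}(w,u)-g_{i',K}(w,u')\big),
$$
where $(u,u')$ runs over $k_K^{d_i}\times k_K^{d_{i'}}$ and the bar is
complex conjugation. By \eqref{eq:eps}, $\varepsilon_K(v)$ is determined
by $k_K$ and $\rho(v)$, so $\varepsilon$ is transferable on $\VF$. Hence
$G$ is transferable, by Remark \ref{rem:ops} and Proposition
\ref{prop:sum}(1). By Theorem \ref{thm:integ} and Proposition
\ref{prop:sum}(2), the nonnegative functions
$$
J_{s,K}(x)=\int_{K^m}G_K(x,y)^s\,|dy|,\qquad
J_{\infty,K}(x)=\sup_{y\in K^m}G_K(x,y)
$$
are transferable on $X$.

For fixed $K$ and $x$, the function $f_{K,\psi}(x,\cdot)$ has the form
\eqref{eq:phi}, with $N=\sum_i q_K^{d_i}$; its coefficients and phases are
Borel by Remark \ref{rem:Borel}. It does not matter that $N$ depends on
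$K$, since Theorem \ref{thm:av} is applied to one field at a time. By that
theorem, statement (1) of Theorem \ref{thm:int}, resp.\ of Theorem
\ref{thm:bdd}, is equivalent to
$$
+\infty\notin J_{s,K}(X_K),\qquad\text{resp.}\qquad
+\infty\notin J_{\infty,K}(X_K).
$$
By Proposition \ref{prop:val}, these sets of values are determined by
$k_K$. All the functions $G^s$ have the same code and the same bound as
$G$, so by Remark \ref{rem:unif} one $M$ works for all $s$. This proves
both theorems for the statements (1).

The sets $(\varpi_K^n\cO_K)^m$ with $n\in\ZZ$ are compact and open, and
they cover $K^m$. So a function on $K^m$ is locally integrable, resp.\
locally bounded, if and only if it is integrable, resp.\ bounded, on each
of them. Thus the statements (2) for $f$ are the statements (1) for the
motivic exponential function
$$
((x,n),y)\mapsto f(x,y)\cdot\one_{(\varpi_K^n\cO_K)^m}(y)
$$
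on $(X\times\ZZ)\times\VF^m$, and we are done.
\end{proof}

To obtain the basic form from the introduction, recall that for any
$\psi\in\cD_K$, the nontrivial additive characters of $K$ are exactly the
maps $v\mapsto\psi(xv)$ with $x\in K^\times$. It therefore suffices to
apply Theorem \ref{thm:int}(1), with $\cO=\ZZ$, $s=1$ and
$X=\VF\setminus\{0\}$, to the motivic exponential function that sends
$(x,y)$ to $\sum_i|f_i(y)|_K\,\psi(x\,h_i(y))$ if $y\in U$, and to $0$
otherwise.

\end{document}
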